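\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.15in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\Sum}{\mathcal S}
\newcommand{\lex}{\mathrm{lex}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Bins with Ties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I characterize the undominated ways of compressing an arbitrary source of information into \(k\) messages, removing the regularity assumption of Whitmeyer (2026). A lossy summary is locally undominated exactly when it uses every message and is an optimal, strictly obedient recommendation rule for a lexicographic decision problem. It is undominated exactly when, in addition, no group of its bins can be rebuilt from equally many shared pieces. The additional condition is automatic with two states, with two messages, or when the messages are likely enough relative to ties. It cannot be dropped in general: deciding whether a summary is undominated is coNP-hard with three states and \(\forall\R\)-complete with arbitrarily many.
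\end{abstract}

Suppose information must be compressed into \(k\) messages before anyone knows which decision it will serve. Some compressions are wasteful, in that another one with no more messages is at least as good in every decision problem and better in some. \citet{whitmeyer} identifies those that are not. They cut the space of beliefs with a power diagram, cut the resulting cells with further power diagrams, and so on. His theorem assumes that the source is \emph{regular}: the law of its posterior is nondegenerate and gives probability zero to every hyperplane in the affine hull of its support.

Regularity excludes every source with an atom. It therefore excludes a test with finitely many outcomes, a finite data set, and a sender who knows the state. For such sources ties have positive probability, it matters how they are broken, and an efficient compression may randomize. \textbf{Which compressions are undominated when nothing is assumed about the source?}

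\paragraph{The formal exercise.} There are finitely many states, and the source is an arbitrary law \(\mu\) of posteriors. A \emph{summary} is a law that \(\mu\) dominates in convex order, that is, in the sense of \citet{blackwell}. A summary with at most \(k\) support points is \emph{maximal} if no other such summary dominates it, and \emph{locally maximal} if no nearby one does.

My main result, Theorem~\ref{thm:main}, characterizes both properties. Picture a decision maker with \(k\) actions who ranks them by one expected payoff, breaks ties by a second, and so on. A summary other than \(\mu\) is locally maximal if and only if it uses \(k\) messages and, for some such decision maker, two things hold. The message always recommends an action that is optimal at the source's posterior, and the recommended action is the \emph{only} optimal one for someone who sees just the message.

A locally maximal summary can be dominated in exactly one way, which I call a \emph{rotation}. Here is the smallest example. The source reveals which of three equally likely states has occurred, and the summary names, at random, one of the two states that has not. This is the best possible advice for someone who wants to avoid naming the state, and she strictly prefers to follow it. So the summary is locally maximal. Yet three messages suffice to reveal the state.

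A rotation needs at least three bins that consist entirely of tied posteriors. Without them, local and global maximality coincide. This settles every source with two states and every source with two messages. It covers every summary whose messages are sufficiently likely relative to the mass on hyperplanes, and it gives Whitmeyer's theorem when that mass is zero.

One might hope to absorb rotations into a better notion of diagram. Theorem~\ref{thm:hard} shows that, unless \(\mathrm{NP}=\mathrm{coNP}\), no short and efficiently checkable certificate characterizes maximality, even with three states. Local maximality for a finite source, in contrast, is a linear program.

\paragraph{Approach.} Whitmeyer fixes the message probabilities and shows that a summary is maximal exactly when its vector of barycenters is an extreme point. Without regularity both directions fail (Section~\ref{sec:understanding}). I let the probabilities vary and work with the smallest face of the resulting convex set that contains the summary. This face is described by a lexicographic decision problem.

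I then ask whether some random relabeling of the messages moves the summary in a direction parallel to the face. If so, the relabeling can be run backward for a short time, which produces a strict improvement. If not, a hyperplane separates the relabelings from the face, and its coefficients are one last payoff function that makes every recommendation strictly obedient. For distant improvements, I count the new messages from which each set of old messages is assembled. A minimal set that uses no more new messages than it has members is a rotation.

\subsection*{Related literature}
The closest result is \citet[Theorem~1.7]{whitmeyer}, whose model and terminology I adopt. I also use two of his arguments: composing an improvement with a garbling to reproduce the original bins (his Lemma~3.4), and splitting a bin (his Lemma~3.5). For absolutely continuous sources, \citet{kmsw} connect exposed mean-preserving contractions with power diagrams, and \citet{bourne} identify extreme barycenter vectors with the hierarchical diagrams of \citet{akopyan}. \citet{brieden} describe the extreme barycenter vectors of a finite source, but these are not in general its maximal summaries.\footnote{The requirement that no cluster lie wholly in another cluster's cell, which is my strictness condition for a one-level diagram and a partition of a finite set, appears in the definition of a separating power diagram in \citet{borgwardt}. Describing faces by lexicographic maximization is a known device; see \citet{martinez}.}

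For binary-input channels, \citet{jiao} study the analogous degradation problem. They reduce it to a special family of degradations and show that members of this family cannot be improved by adjusting at most two splitting patterns. Corollary~\ref{cor:line} is the one-dimensional case of my result.

When the source reveals the state, an improvement is a nonnegative matrix factorization. Maximality is then a relative of primality for nonnegative matrices \citep{richman}, and the gap between local and global maximality resembles that between local and global rigidity of factorizations \citep{krone}. My \(\forall\R\)-hardness proof is a reduction from the theorem of \citet{shitov} on nonnegative rank.

\section{Setup \& main result}

Fix a finite state space \(\Theta\), and view the simplex \(\Delta\) of posteriors as a subset of \(\R^\Theta\). The \emph{source} is any Borel probability measure \(\mu\) on \(\Delta\). Let \(H\) be the affine hull of its support and \(d\coloneqq\dim H\). Every affine function on \(H\) is the restriction of a linear function on \(\R^\Theta\). Write \(\nu\preceq\lambda\) if \(\int f\,\mathrm d\nu\leq\int f\,\mathrm d\lambda\) for all continuous convex \(f\), and \(\nu\prec\lambda\) if also \(\nu\neq\lambda\).

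\begin{definition}
Let \(\Sum_k(\mu)\) be the set of laws \(\nu\preceq\mu\) with at most \(k\) support points. A summary \(\nu\in\Sum_k(\mu)\) is \emph{maximal} if no \(\lambda\in\Sum_k(\mu)\) satisfies \(\nu\prec\lambda\). It is \emph{locally maximal} if some weak neighborhood of \(\nu\) contains no such \(\lambda\). For \(\nu\neq\mu\), the \emph{improvement complexity} \(\kappa_\mu(\nu)\) is the least \(s\) such that \(\nu\prec\lambda\) for some \(\lambda\in\Sum_s(\mu)\).
\end{definition}

I always write \(\nu=\sum_{i=1}^rz_i\delta_{m_i}\) with positive \(z_i\) and distinct \(m_i\). For a finite measure \(\eta\) on \(\Delta\), let \(\bar\eta\coloneqq\int p\,\eta(\mathrm dp)\). The coordinates of \(\bar\eta\) sum to the mass of \(\eta\). An \emph{assignment} is a list \((\eta_1,\ldots,\eta_r)\) of nonnegative measures, the \emph{bins}, that sum to \(\mu\). It \emph{implements} \(\nu\) if \(\bar\eta_i=z_im_i\) for every \(i\). By \citet[Theorem~8]{strassen}, \(\nu\preceq\mu\) if and only if \(\nu\) has an implementation.

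\begin{definition}
A \emph{lexicographic power diagram} (LPD) with \(N\geq0\) levels is a list \(\K=(K_1,\ldots,K_r)\) of \emph{cells}
\[K_i\coloneqq\{p\in\Delta\colon \ell_i(p)\geq_{\lex}\ell_j(p)\text{ for all }j\},\]
where the \emph{scores} \(\ell_i\colon\R^\Theta\to\R^N\) are linear and \(\geq_{\lex}\) is the lexicographic order. An assignment \emph{respects} \(\K\) if each \(\eta_i\) is concentrated on \(K_i\). The cell \(K_i\) is \emph{hollow} if \(\mu\bigl(K_i\setminus\bigcup_{j\neq i}K_j\bigr)=0\).
\end{definition}

The cells are convex Borel sets that cover \(\Delta\); for \(N=0\) they all equal \(\Delta\). They need not be closed or full-dimensional, and their overlaps may have positive mass.

\begin{definition}
An LPD \emph{certifies} \(\nu\) if some implementation of \(\nu\) respects it and \(m_i\notin K_j\) whenever \(i\neq j\). In that case \(\nu\) is a \emph{strict LPD summary}.
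\end{definition}

\begin{definition}
The summary \(\nu\) admits a \emph{rotation} of a nonempty set \(C\) of labels if there are an implementation \((\eta_i)\), nonzero measures \(\theta_1,\ldots,\theta_{|C|}\), and numbers \(T_{ji}\geq0\) such that
\[\eta_i=\sum_{j=1}^{|C|}T_{ji}\theta_j\qquad\text{for every }i\in C,\]
and each \emph{piece} \(\theta_j\) has a positive coefficient in at least two of these sums.
\end{definition}

Finally, I measure the prevalence of ties by the mass of hyperplanes that cut the source:
\[h(\mu)\coloneqq\sup\bigl\{\mu(\varphi=0)\colon \varphi\text{ linear},\ \mu(\varphi>0)>0,\ \mu(\varphi<0)>0\bigr\},\]
with \(\sup\emptyset=0\). If \(\mu\in\Sum_k(\mu)\), then \(\mu\) is trivially maximal. The main result covers every other summary.

\begin{theorem}\label{thm:main}
Let \(\mu\) be any source, \(k\geq1\), and \(\nu\in\Sum_k(\mu)\) with \(\nu\neq\mu\).
\begin{enumerate}[itemsep=2pt]
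\item\label{it:local} The summary \(\nu\) is locally maximal if and only if it is a strict LPD summary with exactly \(k\) support points. The diagram can then be chosen with at most \((k-1)(d+1)+1\) levels, and with one level if \(\mu\) has finite support.
\item\label{it:global} The following are equivalent.
\begin{enumerate}[noitemsep,nosep]
\item The summary \(\nu\) is maximal.
\item It is a strict LPD summary with exactly \(k\) support points, and it admits no rotation.
\item \(\kappa_\mu(\nu)=k+1\).
\end{enumerate}
\item\label{it:drop} The clause ``it admits no rotation'' can be deleted if \(k\leq2\), if \(d\leq1\), if some certifying diagram has at most two hollow cells, or if \(z_i>(k-1)h(\mu)\) for all but at most two labels \(i\).
\end{enumerate}
\end{theorem}

A regular source has \(h(\mu)=0\), and Corollary~\ref{cor:regular} recovers Whitmeyer's theorem. The uniform law on \(n\) points in general position has \(h(\mu)\leq d/n\). For such a data set, the diagram alone decides maximality for every summary whose messages have probability above \((k-1)d/n\).

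\section{An auxiliary problem}

Fix the number \(r\) of labels but not their probabilities. The \emph{moment vector} of an assignment is \((\bar\eta_1,\ldots,\bar\eta_r)\in(\R^\Theta)^r\). Let \(Q_r\) be the set of all moment vectors, and let \(Q(\K)\) be the set of moment vectors of assignments that respect \(\K\). Both sets are convex. The next result says that the sets \(Q(\K)\) are the faces of \(Q_r\).

\begin{proposition}\label{prop:faces}
For every source and every \(r\geq1\), the following hold.
\begin{enumerate}[noitemsep]
\item\label{it:append} Let \(\K'\) arise from \(\K\) by appending a last level \((a_1,\ldots,a_r)\) to the scores. The assignments that respect \(\K'\) are exactly the maximizers of \(\sum_ia_i(\bar\eta_i)\) among those that respect \(\K\).
\item\label{it:same} Assignments with the same moment vector respect the same diagrams.
\item\label{it:relint} Every \(v\in Q_r\) lies in the relative interior of \(Q(\K)\) for some \(\K\) with at most \((r-1)(d+1)\) levels.
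\end{enumerate}
\end{proposition}

The reason is that, with the probabilities free, a linear objective on \(Q_r\) is just a decision problem and is maximized posterior by posterior. The only freedom it leaves lies in the ties. A second objective resolves some of these, and one continues until \(v\) is no longer on the boundary of what remains.

Strictness adds the following separation property.

\begin{lemma}\label{lem:separate}
In any LPD, the barycenter of a nonzero measure concentrated on \(K_i\) lies in \(K_i\). If \(\K\) certifies \(\nu\), then for all \(i\neq j\) there is a linear function \(\varphi_{ij}\) with
\[\varphi_{ij}(m_i)>0>\varphi_{ij}(m_j)\qquad\text{and}\qquad\varphi_{ij}=0\ \text{ on }K_i\cap K_j.\]
If moreover \(\mu\) has finite support, then a one-level diagram certifies \(\nu\).
\end{lemma}

\section{Proof of the main theorem (Theorem~\ref{thm:main})}

Let \(\lambda=\sum_{j=1}^sy_j\delta_{n_j}\) with \(y_j>0\). A \emph{garbling} from \(\lambda\) to \(\nu\) is a row-stochastic matrix \(T\) with \(z_im_i=\sum_jT_{ji}y_jn_j\) for every \(i\). By Strassen's theorem, one exists if and only if \(\nu\preceq\lambda\). Say that message \(j\) \emph{feeds} label \(i\) if \(T_{ji}>0\). Expanding the squares gives
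\begin{equation}\label{eq:variance}
\int\|p\|^2\,\mathrm d\lambda-\int\|p\|^2\,\mathrm d\nu=\sum_{i,j}y_jT_{ji}\|n_j-m_i\|^2.
\end{equation}
Thus \(\nu\prec\lambda\) if and only if some \(j\) feeds some \(i\) with \(n_j\neq m_i\). In particular, \(\nu\prec\lambda\) whenever one message feeds two labels.

The first lemma is the central step. It produces either a nearby improvement or a decision problem that explains why none exists.

\begin{lemma}\label{lem:alternative}
Let \(\nu\) be a summary with \(r\) support points. Either every neighborhood of \(\nu\) contains some \(\lambda\in\Sum_r(\mu)\) with \(\nu\prec\lambda\), or an LPD with at most \((r-1)(d+1)+1\) levels certifies \(\nu\).
\end{lemma}

Conversely, suppose a diagram certifies \(\nu\). A new message that feeds two labels must lie in both of their cells, and strictness keeps that overlap away from both barycenters. A small improvement therefore needs a separate new message for each label, which leaves none to share. A large improvement can do without a separate message for some labels, but only by rotating them.

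\begin{lemma}\label{lem:rigid}
A strict LPD summary with \(r\) support points is locally maximal in \(\Sum_r(\mu)\). It is maximal in \(\Sum_r(\mu)\) if and only if it admits no rotation.
\end{lemma}

Every piece of a rotation is shared, so the rotated bins consist of ties.

\begin{lemma}\label{lem:hollow}
Let \(\K=(K_1,\ldots,K_r)\) certify \(\nu\). If \(\nu\) admits a rotation of \(C\), then \(|C|\geq3\), \(d\geq2\), and \(K_i\) is hollow for every \(i\in C\). If \(K_i\) is hollow, then \(z_i\leq(r-1)h(\mu)\).
\end{lemma}

Lastly, a spare message always permits a small improvement.

\begin{lemma}\label{lem:spare}
If \(\nu\neq\mu\) is a summary with \(r\) support points, every neighborhood of \(\nu\) contains some \(\lambda\in\Sum_{r+1}(\mu)\) with \(\nu\prec\lambda\).
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose \(\nu\) is locally maximal. It has \(k\) support points by Lemma~\ref{lem:spare}. Lemma~\ref{lem:alternative} then supplies a certifying diagram with the stated number of levels, which Lemma~\ref{lem:separate} reduces to one if \(\mu\) has finite support. The converse is the first sentence of Lemma~\ref{lem:rigid}. This proves part~\ref{it:local}.

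A maximal summary is locally maximal, so part~\ref{it:local} and the second sentence of Lemma~\ref{lem:rigid} make (a) and (b) equivalent. By definition, (a) says that \(\kappa_\mu(\nu)\geq k+1\), while Lemma~\ref{lem:spare} gives \(\kappa_\mu(\nu)\leq k+1\). So (a) and (c) are equivalent. Part~\ref{it:drop} follows from Lemma~\ref{lem:hollow}.
\end{proof}

\subsection{Understanding strict LPD summaries}\label{sec:understanding}

Two examples show why strictness has to replace extremality. First, let \(\mu\) be uniform on \(\{0,\frac12,1\}\) in a line, and let \(k=2\). Put the lowest quarter of the mass in the first bin. The barycenters \((0,\frac23)\) are extreme given the probabilities \((\frac14,\frac34)\). But the second bin also contains mass at \(0\), and moving that mass to the first bin is a strict improvement.

Second, let \(\mu\) be uniform on the corners of a square \(ABCD\). Put \(A\) in one bin and \(C\) in the other, and split \(B\) and \(D\) evenly. The cut along \(BD\) certifies this summary, so it is maximal for \(k=2\). Its barycenter vector is nevertheless the midpoint of those of the partitions \(AB|CD\) and \(AD|BC\).

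On a line, the defect in the first example is the only one that ordered bins can have.

\begin{corollary}\label{cor:line}
Let \(d=1\), and identify \(H\) with \(\R\). A summary \(\nu\neq\mu\) in \(\Sum_k(\mu)\) is maximal if and only if it has \(k\) support points \(m_1<\cdots<m_k\) and an implementation such that \(\max\supp\eta_i\leq\min\supp\eta_{i+1}\) for all \(i<k\) and \(\eta_j(\{m_i\})=0\) for all \(j\neq i\).
\end{corollary}

To compare with the regular case, recall Whitmeyer's definitions. A \emph{power diagram} divides \(H\) according to which of finitely many affine functions with distinct linear parts is largest. A \emph{hierarchical power diagram} results from repeatedly dividing a cell by another power diagram and discarding cells with empty interior. An \emph{HPD summary} collapses \(\mu\) to its barycenter on each cell of such a diagram, the cells having positive masses and distinct barycenters. The next result also identifies exactly when maximal summaries never involve randomization.

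\begin{corollary}\label{cor:regular}
All implementations of all maximal summaries, for all \(k\), have mutually singular bins if and only if \(h(\mu)=0\). If \(\mu\) is regular, then \(h(\mu)=0\) and the strict LPD summaries are exactly the HPD summaries. Hence Theorem~\ref{thm:main} contains \citet[Theorem~1.7]{whitmeyer}.
\end{corollary}

\section{Why rotations cannot be dispensed with}

The rotation clause is less explicit than the rest of Theorem~\ref{thm:main}. I now show that this is unavoidable. In the decision problems below, the input is an integer \(k\), a finitely supported source \(\mu\), and \(\nu\in\Sum_k(\mu)\), with rational data written in binary. The class \(\exists\R\) consists of the problems reducible in polynomial time to the real solvability of polynomial equations and inequalities. The class \(\forall\R\) consists of their complements, and it contains coNP.

\begin{theorem}\label{thm:hard}
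\leavevmode
\begin{enumerate}[noitemsep,nosep]
\item\label{it:range} Local maximality implies maximality in \(\Sum_k(\mu)\) for every source on \(\Theta\) if and only if \(|\Theta|\leq2\) or \(k\leq2\).
\item\label{it:lp} Local maximality can be decided in polynomial time. Hence so can maximality when \(|\Theta|\leq2\) or \(k\leq2\).
\item\label{it:three} Deciding maximality is coNP-hard when \(|\Theta|=3\).
\item\label{it:forall} Deciding maximality is \(\forall\R\)-complete when \(\Theta\) is part of the input, even for sources that reveal the state.
\end{enumerate}
Both hardness results hold for summaries that are known to be locally maximal.
\end{theorem}

The counterexample behind part~\ref{it:range} pools each vertex of a \(k\)-gon with its two neighbors.\footnote{Atoms are not essential. In the three-state example of the introduction, spread each vertex of the simplex uniformly over a short segment pointing toward the center. The scores \(\ell_i(p)=-p_i\) still certify the summary, and the three segments are the pieces of a rotation.} For part~\ref{it:three}, I build a ring of bins that has many implementations. One of them turns the ring into such a polygon exactly when a given list of integers splits into two parts with equal sums. For part~\ref{it:forall}, I build a summary in which any rotation frees a budget of exactly \(r\) messages, and these must factor a given matrix.

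If maximality with three states were equivalent to the existence of a polynomial-size object verifiable in polynomial time, such as a diagram, part~\ref{it:three} would give \(\mathrm{NP}=\mathrm{coNP}\). I do not know whether the three-state problem is itself \(\forall\R\)-complete.

\begin{thebibliography}{99}
\bibitem[Akopyan and Karasev(2012)]{akopyan} A.~Akopyan and R.~Karasev. Kadets-type theorems for partitions of a convex body. \emph{Discrete \& Computational Geometry}, 48:766--776, 2012.
\bibitem[Blackwell(1953)]{blackwell} D.~Blackwell. Equivalent comparisons of experiments. \emph{Annals of Mathematical Statistics}, 24:265--272, 1953.
\bibitem[Borgwardt(2013)]{borgwardt} S.~Borgwardt. On soft power diagrams. arXiv:1307.3949, 2013.
\bibitem[Bourne et~al.(2026)]{bourne} D.~P. Bourne, T.~O. Gallou\"et, Q.~M\'erigot, and A.~Natale. Semi-discrete convex order and Laguerre tessellation fitting. arXiv:2606.29913, 2026.
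\bibitem[Brieden and Gritzmann(2012)]{brieden} A.~Brieden and P.~Gritzmann. On optimal weighted balanced clusterings: Gravity bodies and power diagrams. \emph{SIAM Journal on Discrete Mathematics}, 26:415--434, 2012.
\bibitem[Davenport(1935)]{davenport} H.~Davenport. On the addition of residue classes. \emph{Journal of the London Mathematical Society}, 10:30--32, 1935.
\bibitem[Jiao et~al.(2026)]{jiao} Y.~Jiao, X.~Cheng, Y.~Tang, and M.~Xu. On the degradations of binary-input discrete memoryless channels. arXiv:2604.25552, 2026.
\bibitem[Karp(1972)]{karp} R.~M. Karp. Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, pages 85--103. Plenum, 1972.
\bibitem[Kleiner et~al.(2024)]{kmsw} A.~Kleiner, B.~Moldovanu, P.~Strack, and M.~Whitmeyer. The extreme points of fusions. arXiv:2409.10779, 2024.
\bibitem[Krone and Kubjas(2019)]{krone} R.~Krone and K.~Kubjas. Uniqueness of nonnegative matrix factorizations by rigidity theory. arXiv:1902.02868, 2019.
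\bibitem[Mart\'inez-Legaz(1997)]{martinez} J.-E. Mart\'inez-Legaz. Lexicographical characterization of the faces of convex sets. \emph{Acta Mathematica Vietnamica}, 22:207--211, 1997.
\bibitem[Richman and Schneider(1974)]{richman} D.~J. Richman and H.~Schneider. Primes in the semigroup of non-negative matrices. \emph{Linear and Multilinear Algebra}, 2:135--140, 1974.
\bibitem[Shitov(2016)]{shitov} Y.~Shitov. A universality theorem for nonnegative matrix factorizations. arXiv:1606.09068, 2016.
\bibitem[Strassen(1965)]{strassen} V.~Strassen. The existence of probability measures with given marginals. \emph{Annals of Mathematical Statistics}, 36:423--439, 1965.
\bibitem[Whitmeyer(2026)]{whitmeyer} M.~Whitmeyer. Bins. arXiv:2609.27888, 2026.
\end{thebibliography}

\appendix
\section{Omitted Proofs}

\subsection{Proof of Proposition~\ref{prop:faces}}
\begin{proof}
Let \(A(p)\coloneqq\max\{a_i(p)\colon p\in K_i\}\), so that \(K_i'=\{p\in K_i\colon a_i(p)=A(p)\}\). An assignment that respects \(\K\) satisfies
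\[\sum_ia_i(\bar\eta_i)=\sum_i\int a_i\,\mathrm d\eta_i\leq\sum_i\int A\,\mathrm d\eta_i=\int A\,\mathrm d\mu,\]
with equality if and only if it respects \(\K'\). Equality is attainable because the cells of \(\K'\) cover \(\Delta\). This proves part~\ref{it:append}. Part~\ref{it:same} follows by induction on the number of levels, since the objective depends only on the moment vector.

For part~\ref{it:relint}, start from the diagram with no levels, for which \(Q(\K)=Q_r\). This set has dimension at most \((r-1)(d+1)\), because the \(\bar\eta_i\) lie in the linear span of \(H\) and have a fixed sum. Suppose \(v\in Q(\K)\) is not in the relative interior. By the supporting hyperplane theorem, some linear function \(w\mapsto\sum_ia_i(w_i)\) is nonconstant on \(Q(\K)\) and maximized there at \(v\). Append \((a_i)\) as a new level. By part~\ref{it:append}, the new set \(Q(\K')\) contains \(v\) and has smaller dimension. The process stops after at most \((r-1)(d+1)\) steps.
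\end{proof}

\subsection{Proof of Lemma~\ref{lem:separate}}
\begin{proof}
Let \(\eta\) be concentrated on \(K_i\), and fix \(j\). If \(\ell_i-\ell_j\) does not vanish \(\eta\)-almost everywhere, consider its first coordinate that does not. That coordinate is nonnegative almost everywhere, so its integral is positive, while the earlier coordinates integrate to zero. In either case \(\ell_i(\bar\eta)\geq_{\lex}\ell_j(\bar\eta)\). This proves the first assertion.

If \(\K\) certifies \(\nu\), it follows that \(m_i\in K_i\setminus K_j\), and so \(\ell_i(m_i)>_{\lex}\ell_j(m_i)\) for \(j\neq i\). Set \(a_i\coloneqq\sum_{t=1}^N\varepsilon^t\ell_i^t\), where \(\ell_i^t\) is the \(t\)th coordinate of \(\ell_i\). On any given finite set of posteriors, the \(a_i\) rank the labels exactly as the \(\ell_i\) do once \(\varepsilon>0\) is small. Apply this to \(\supp\nu\) and take \(\varphi_{ij}\coloneqq a_i-a_j\). This function vanishes on \(K_i\cap K_j\), where \(\ell_i=\ell_j\). If \(\supp\mu\) is finite, apply it to \(\supp\nu\cup\supp\mu\) instead. The scores \((a_i)\) then certify \(\nu\).
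\end{proof}

\subsection{Proof of Lemma~\ref{lem:alternative}}
\begin{proof}
The case \(r=1\) is trivial, so let \(r\geq2\). Let \(v\) be the matrix with columns \(v_i\coloneqq z_im_i\). Take \(\K\) from Proposition~\ref{prop:faces}(\ref{it:relint}), and let \(U\) be the linear span of \(Q(\K)-v\). For \(i\neq j\), let \(g_{ij}\) be the matrix with \(-v_i\) in column \(i\), \(v_i\) in column \(j\), and zeros elsewhere. This is the direction in which \(v\) moves when message \(i\) is occasionally relabeled as \(j\). Let \(G\) be the convex hull of the \(g_{ij}\).

\emph{Case 1: \(G\) meets \(U\).} Choose \(R_{ij}\geq0\), for \(i\neq j\), that sum to one and satisfy \(\sum_{i\neq j}R_{ij}g_{ij}\in U\). Set \(R_{ii}\coloneqq-\sum_{j\neq i}R_{ij}\). Then \(I+R\) is row-stochastic and \(vR=\sum_{i\neq j}R_{ij}g_{ij}\). Since \(v\) is in the relative interior of \(Q(\K)\), the matrix \(w\coloneqq v(I-\varepsilon R)\) lies in \(Q(\K)\) and has nonzero columns for all small \(\varepsilon>0\). It thus defines a summary \(\lambda_\varepsilon\in\Sum_r(\mu)\), and \(\lambda_\varepsilon\to\nu\) as \(\varepsilon\to0\). Moreover \(v=wT\), where
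\[T\coloneqq(I-\varepsilon R)^{-1}=\frac1{1+\varepsilon}\sum_{n\geq0}\Bigl(\frac{\varepsilon}{1+\varepsilon}\Bigr)^n(I+R)^n.\]
The series shows that \(T\) is row-stochastic, that its diagonal is positive, and that \(T_{ij}>0\) whenever \(R_{ij}>0\). So \(T\) is a garbling in which some message feeds two labels, and \(\nu\prec\lambda_\varepsilon\).

\emph{Case 2: \(G\) misses \(U\).} The set \(G\) is compact and convex, and \(U\) is a subspace. Hence some linear function \(w\mapsto\sum_ia_i(w_i)\) vanishes on \(U\) and is negative on \(G\). Negativity at \(g_{ij}\) says that
\begin{equation}\label{eq:obedient}
a_i(m_i)>a_j(m_i)\qquad\text{for all }j\neq i.
\end{equation}
Append \((a_i)\) to \(\K\) to obtain \(\K'\). The new objective is constant on \(Q(\K)\), so every assignment that respects \(\K\) also respects \(\K'\), by Proposition~\ref{prop:faces}(\ref{it:append}). In particular an implementation of \(\nu\) does, and \(m_i\in K_i'\) by Lemma~\ref{lem:separate}. By \eqref{eq:obedient}, no other label has the same score as \(i\) at \(m_i\). Therefore \(m_i\notin K_j'\) for \(j\neq i\), and \(\K'\) certifies \(\nu\).
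\end{proof}

\subsection{Proof of Lemma~\ref{lem:rigid}}
\begin{proof}
Let \(\K\) certify \(\nu\). Suppose \(\nu\preceq\lambda\preceq\mu\), where \(\lambda=\sum_{j=1}^sy_j\delta_{n_j}\) and \(s\leq r\). Take an implementation \((\theta_j)\) of \(\lambda\) and a garbling \(T\) from \(\lambda\) to \(\nu\). The bins
\begin{equation}\label{eq:compose}
\eta_i\coloneqq\sum_jT_{ji}\theta_j
\end{equation}
implement \(\nu\), so they respect \(\K\) by Proposition~\ref{prop:faces}(\ref{it:same}). If \(j\) feeds \(i\), then \(\theta_j\) is concentrated on \(K_i\). By Lemma~\ref{lem:separate},
\begin{equation}\label{eq:feeds}
j\text{ feeds }i\quad\Longrightarrow\quad n_j\in K_i.
\end{equation}

\emph{Local maximality.} Choose \(\delta>0\) smaller than the distance from \(m_i\) to \(\{\varphi_{ii'}=0\}\) for all \(i\neq i'\). Suppose the left side of \eqref{eq:variance} is less than \(\delta^2\min_iz_i\), a condition that defines a weak neighborhood of \(\nu\). Since \(\sum_jy_jT_{ji}=z_i\), each label \(i\) is fed by some \(j\) with \(\|n_j-m_i\|<\delta\). By \eqref{eq:feeds} and the choice of \(\delta\), this message feeds no other label. We obtain \(r\) distinct messages, which exhaust those of \(\lambda\). Each label is therefore fed by a single message, which must be located at its barycenter. So \(\lambda=\nu\).

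\emph{An improvement yields a rotation.} Suppose \(\lambda\neq\nu\). For a set \(C\) of labels, let \(F(C)\) be the set of messages that feed some member of \(C\). Call \(i\) \emph{untouched} if \(F(\{i\})\) is a single message \(j\). In that case \(n_j=m_i\), so \(j\) feeds no other label, by \eqref{eq:feeds} and strictness. Let \(C_0\) be the set of all other labels. It is nonempty because \(\lambda\neq\nu\). The untouched labels have \(r-|C_0|\) messages to themselves, so \(|F(C_0)|\leq|C_0|\).

Choose an inclusion-minimal nonempty \(C\subseteq C_0\) with \(|F(C)|\leq|C|\), as in the usual proof of Hall's marriage theorem. No member of \(C_0\) is untouched, so \(|C|\geq2\). For each \(i\in C\), minimality gives
\[|C|\leq|F(C\setminus\{i\})|\leq|F(C)|\leq|C|.\]
Thus \(F(C)\) has exactly \(|C|\) elements, and each of them feeds at least two members of \(C\). The equations \eqref{eq:compose} for \(i\in C\) are a rotation.

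\emph{A rotation yields an improvement.} Rescale the pieces so that \(\sum_{i\in C}T_{ji}=1\) for each \(j\). The pieces and the bins outside \(C\) then form an assignment with \(r\) bins. Its summary garbles to \(\nu\), and each piece feeds at least two labels. It therefore strictly dominates \(\nu\).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:hollow}}
\begin{proof}
The implementation in a rotation respects \(\K\), by Proposition~\ref{prop:faces}(\ref{it:same}). Every piece of a bin \(i\in C\) is also a piece of another bin in \(C\). Hence
\begin{equation}\label{eq:ties}
\eta_i\text{ is concentrated on }\bigcup_{j\in C\setminus\{i\}}(K_i\cap K_j).
\end{equation}
So \(\eta_i\) gives no mass to \(K_i\setminus\bigcup_{j\neq i}K_j\). No other bin does either, and \(K_i\) is hollow.

By definition \(|C|\geq2\). If \(C=\{i,j\}\), then \eqref{eq:ties} gives \(\varphi_{ij}(m_i)=0\), contrary to Lemma~\ref{lem:separate}. Suppose \(d\leq1\), and let \(m_i\) be the leftmost barycenter with \(i\in C\). For each other \(j\in C\), the only zero of \(\varphi_{ij}\) on \(H\) lies strictly between \(m_i\) and \(m_j\). By \eqref{eq:ties}, \(\eta_i\) then lies strictly to the right of its own barycenter, which is impossible.

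Finally, \(\varphi_{ij}(m_i)>0>\varphi_{ij}(m_j)\) implies that \(\varphi_{ij}\) takes each sign with positive \(\mu\)-probability. Therefore
\begin{equation}\label{eq:overlap}
\mu(K_i\cap K_j)\leq h(\mu)\qquad\text{for }i\neq j.
\end{equation}
If \(K_i\) is hollow, then \(z_i\leq\mu(K_i)\leq\sum_{j\neq i}\mu(K_i\cap K_j)\leq(r-1)h(\mu)\).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:spare}}
\begin{proof}
Take any implementation. Since \(\nu\neq\mu\), some \(\eta_i\) is not concentrated at \(m_i\). It then gives positive mass to an open halfspace \(A\) whose boundary contains \(m_i\). Move \(\varepsilon\eta_i|_A\), with \(0<\varepsilon<1\), into a new bin. Merging the two parts recovers \(\nu\), and the new bin's barycenter differs from \(m_i\). The new summary strictly dominates \(\nu\) by \eqref{eq:variance}, and it tends to \(\nu\) as \(\varepsilon\to0\).
\end{proof}

\subsection{Proof of Corollary~\ref{cor:line}}
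\begin{proof}
By Theorem~\ref{thm:main}, it suffices to show that the stated implementation exists exactly when \(\nu\) is a strict LPD summary. If \(\K\) certifies \(\nu\), the sets \(K_i\cap H\) are intervals. By Lemma~\ref{lem:separate} and strictness, each contains its own barycenter and no other, and any two share at most one point. They are therefore ordered like the barycenters, and an implementation that respects \(\K\) has both properties.

Conversely, choose \(c_j\) between \(\max\supp\eta_j\) and \(\min\supp\eta_{j+1}\). Define two-level scores by \(\ell_1=0\) and \((\ell_{j+1}-\ell_j)(p)=(p-c_j,\sigma_j)\), where \(\sigma_j=-1\) if \(c_j=m_j\), \(\sigma_j=1\) if \(c_j=m_{j+1}\), and \(\sigma_j=0\) otherwise. On \(\supp\eta_i\), this difference is lexicographically nonnegative for \(j<i\), except possibly at \(m_j\), and nonpositive for \(j\geq i\), except possibly at \(m_{j+1}\). The exceptional points are \(\eta_i\)-null, so the implementation respects the diagram. At \(m_i\) all these inequalities are strict, so the diagram certifies \(\nu\).
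\end{proof}

\subsection{Proof of Corollary~\ref{cor:regular}}
\begin{proof}
Suppose \(h(\mu)=0\). Every implementation of a maximal \(\nu\neq\mu\) respects a certifying diagram, whose overlaps are null by \eqref{eq:overlap}. If \(\nu=\mu\), the bins are the atoms of \(\mu\), by \eqref{eq:variance}. Suppose instead that \(h(\mu)>0\), and take a linear \(\varphi\) for which \(\{\varphi>0\}\), \(\{\varphi<0\}\), and \(\{\varphi=0\}\) all have positive mass. Put the first two sets in different bins and split \(\mu|_{\{\varphi=0\}}\) evenly. The scores \((\varphi,0)\) certify this summary, so it is maximal for \(k=2\). Its bins are not mutually singular.

Now let \(\mu\) be regular. Clearly \(h(\mu)=0\). Given an HPD summary, assign to each final cell the list of affine functions that selected it and its ancestors, in order from the top and padded with zeros. The lists of cells \(i\neq j\) agree until their ancestries part. At that level the function of \(i\) is at least that of \(j\) on cell \(i\). By regularity it is strictly larger almost everywhere on that cell, and hence at \(m_i\). These scores certify the summary.

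Conversely, let \(\K\) certify \(\nu\). For each \(t\), group together the labels whose first \(t\) levels agree on \(H\). These groupings are nested, and by strictness the last consists of singletons. Two different affine functions on \(H\) agree only on a null set. So at almost every posterior, lexicographic maximization selects the group with the largest first level, then its subgroup with the largest second level, and so on. The functions compared at any one step have distinct linear parts: if two differed by a constant, some \(K_i\) would miss \(H\), although \(\mu(K_i)\geq z_i>0\). Thus the \(K_i\) agree up to null sets with the cells of a hierarchical power diagram. These cells have positive mass, and hence nonempty interior. Since the overlaps are null, \(\eta_i=\mu|_{K_i}\), and \(\nu\) is an HPD summary.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

All three constructions use one observation.

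\begin{claim}\label{clm:supports}
Let \(\mu\) have finite support, and take an assignment whose bins have nonempty supports \(S_1,\ldots,S_k\), none contained in another. Suppose there are linear functions \(a_i\) such that, at each \(p\in\supp\mu\), the labels maximizing \(a_i(p)\) are exactly those with \(p\in S_i\). Then the barycenters are distinct, \((a_i)\) certifies the resulting summary, and in every implementation bin \(i\) is concentrated on \(S_i\).
\end{claim}
\begin{proof}
The function \(a_i-a_j\) is nonnegative on \(S_i\) and positive on \(S_i\setminus S_j\), so it is positive at \(m_i\). This gives the first two assertions. The third is Proposition~\ref{prop:faces}(\ref{it:same}).
\end{proof}

\begin{proof}[Proof of part~\ref{it:range}]
Sufficiency follows from Theorem~\ref{thm:main}. If \(|\Theta|\geq3\) and \(k\geq3\), let \(\mu\) be uniform on the vertices of a convex \(k\)-gon in \(\Delta\). Give each edge a bin holding half the mass of each of its endpoints. Let \(a_i\) vanish on edge \(i\) and be negative on the rest of the polygon. The summary is locally maximal by Claim~\ref{clm:supports} and Theorem~\ref{thm:main}. It is strictly dominated by \(\mu\in\Sum_k(\mu)\).
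\end{proof}

\begin{proof}[Proof of part~\ref{it:lp}]
If \(\nu=\mu\), the answer is yes. Otherwise, if \(|\supp\nu|<k\), it is no. In the remaining case, by Theorem~\ref{thm:main}, we must decide whether a one-level diagram certifies \(\nu\). By Proposition~\ref{prop:faces}(\ref{it:append}) and rescaling, this is the feasibility of the linear system
\[\gamma_p\geq a_i(p),\qquad\sum_p\mu(\{p\})\gamma_p=\sum_iz_ia_i(m_i),\qquad a_i(m_i)\geq a_j(m_i)+1,\]
in the unknowns \(a_i\in\R^\Theta\) and \(\gamma_p\in\R\), where \(p\) ranges over \(\supp\mu\) and \(j\neq i\).
\end{proof}

\begin{proof}[Proof of part~\ref{it:three}]
Given positive integers \(c_1,\ldots,c_n\), it is NP-complete to decide whether \(\sum_t\sigma_tc_t=0\) for some signs \(\sigma_t\in\{-1,1\}\) \citep{karp}. I construct a locally maximal summary that admits a rotation exactly when such signs exist.

\emph{Step 1: a configuration in \(\R^3\).} For \(s=0,\ldots,6n\), define \emph{column} \(s\) as follows. If \(6\) divides \(s\), it is the single \emph{hub} \([s]\coloneqq(s,s^2,0)\). If \(s\equiv3\pmod 6\), it consists of the two points \([s]^\pm\coloneqq(s,s^2,\pm1)\). Otherwise it consists of the two points \([s]^\pm\coloneqq(s,s^2,\pm2)\). Add the points \(o^\pm\), the averages of the column points at height \(\pm2\).

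The sets \(S_i\) and their weights are as follows. For \(t=1,\ldots,n\) and \(b=6(t-1)\), \emph{block} \(t\) contains two \emph{switches},
\[\{[b+1]^\pm,[b+2]^\pm\}\qquad\text{and}\qquad\{[b+4]^\pm,[b+5]^\pm\},\]
each with weight \(c_t\) on each of its four points. It also contains, for each sign \(\sigma\), four \emph{links},
\begin{gather*}
\{[b],[b+1]^\sigma\},\qquad\{[b+2]^\sigma,[b+3]^\sigma\},\\
\{[b+3]^\sigma,[b+4]^\sigma\},\qquad\{[b+5]^\sigma,[b+6]\}.
\end{gather*}
There is one more, the \emph{closing link} \(\{[0],[6n]\}\). Every link has weight one on each of its points. Finally, there are two \emph{reservoirs}. One consists of all points at height \(2\) and the other of all points at height \(-2\), including \(o^\pm\), with weight \(\sum_tc_t\) on each point.

No \(S_i\) contains another, and any two sets that are not reservoirs share at most one point. Moreover, each \(S_i\) is the zero set, within the configuration, of an affine function \(g_i\) that is nonnegative on the configuration. For the reservoirs take \(2\mp x_3\), and for the closing link take \(6nx_1-x_2\). The function \(f_s\coloneqq x_2-(2s+1)x_1+s(s+1)\) equals \((s'-s)(s'-s-1)\) on column \(s'\). It thus vanishes on columns \(s\) and \(s+1\) and is positive at every other point, which handles the switches. Each remaining link is an edge of the triangle or trapezoid formed by two consecutive columns. For it, take an affine function that vanishes on that edge and is positive on the rest of that polygon, and add a large multiple of \(f_s\).

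\emph{Step 2: projection to three states.} No \(S_i\) contains both \([3]^+\) and \([3]^-\), so every \(g_i\) is positive at their midpoint \((3,9,0)\). For small rational \(\delta>0\), every \(g_i\) is then positive at \(u\coloneqq(3,9-\delta,0)\). Rescale so that \(g_i(u)=1\). The function \(\psi\coloneqq x_2-6x_1+9+\delta\) vanishes at \(u\) and is at least \(\delta\) on the configuration. For large \(L\), the coordinates of
\[\pi\coloneqq(L\psi,\ L\psi+x_1-3,\ L\psi+x_3)\]
are positive on the configuration. They form a basis of the affine functions that vanish at \(u\).

Convert a weight \(\omega\) at a point \(x\) into mass \(\omega\|\pi(x)\|_1\) at the posterior \(\pi(x)/\|\pi(x)\|_1\), and divide all masses by their total. The weighted sets become bins on three states. Let \(\mu\) be their sum, \(\nu\) their summary, and \(k\) their number. All the choices above can be made in polynomial time.

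Since \(g_1-g_i\) vanishes at \(u\), it equals \(a_i\circ\pi\) for a linear function \(a_i\). At the posterior of \(x\), the labels maximizing \(a_i\) are those minimizing \(g_i(x)\), namely those with \(x\in S_i\). Distinct points lie in distinct families of the \(S_i\), so they have distinct posteriors. Claim~\ref{clm:supports} applies, and \(\nu\) is locally maximal.

\emph{Step 3: the implementations.} The coordinates of \(\pi\), together with \(g_i\), span all affine functions on \(\R^3\), and \(g_i\) vanishes on \(S_i\). So two weightings of \(S_i\) give the same \(\bar\eta_i\) exactly when they have the same total weight and the same barycenter in \(\R^3\). By Claim~\ref{clm:supports}, the implementations of \(\nu\) are therefore the nonnegative reweightings of the \(S_i\) that preserve the total and barycenter of each set and the total at each point.

The weights of a link cannot change. A switch of block \(t\) on columns \(s\) and \(s+1\) is a rectangle. Its possible weights are \(c_t(1+\sigma\tau)\) on each of \([s]^\sigma\) and \([s+1]^{-\sigma}\), for \(\sigma=\pm1\), with a parameter \(\tau\in[-1,1]\). The reservoirs must absorb the changes. Their weights stay nonnegative and their totals are preserved. Let \(\tau_t\) and \(\tau_t'\) be the parameters of the first and second switch of block \(t\). The barycenters of the reservoirs are preserved if and only if
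\begin{equation}\label{eq:balance}
\sum_{t=1}^nc_t\bigl[\tau_t\,(1,\,2b+3)+\tau_t'\,(1,\,2b+9)\bigr]=(0,0),\qquad b=6(t-1).
\end{equation}
If \(\tau_t'=-\tau_t\) for all \(t\), then \eqref{eq:balance} reduces to \(\sum_t\tau_tc_t=0\).

\emph{Step 4: the rotations.} Each block contains two paths, one for each sign \(\sigma\):
\[[b],\ [b+1]^\sigma,\ [b+2]^{-\sigma},\ [b+3]^{-\sigma},\ [b+4]^{-\sigma},\ [b+5]^\sigma,\ [b+6].\]
Every step is a link or a diagonal of a switch. Suppose \(\sum_t\sigma_tc_t=0\), and set \(\tau_t=\sigma_t=-\tau_t'\). This is an implementation in which each switch charges only one diagonal. The paths with signs \(\sigma_t\) and the closing link form a cycle of two-point bins. The point masses on this cycle are the pieces of a rotation.

Conversely, take a rotation of a set \(C\). The reservoirs are not hollow, because of \(o^\pm\), so \(C\) contains only links and switches. Any two of these share at most one point, so each piece is a point mass. Thus the bins in \(C\) charge at most \(|C|\) points, and each such point is charged by at least two of them.

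Every interior point of a path belongs to exactly two sets that are not reservoirs. A link charges both of its ends, and a switch charges both ends of a diagonal or neither. Hence \(C\) charges either none of the interior points of a path, or all five together with both hubs. Each block therefore falls into one of three cases.
\begin{itemize}[noitemsep]
\item Neither path is charged. The block contributes no bins and no interior points.
\item Both paths are charged. It contributes ten bins and ten interior points.
\item Exactly one path is charged. It contributes six bins and five interior points, and \(\tau_t=-\tau_t'\in\{-1,1\}\). Call such a block \emph{straight}.
\end{itemize}
Form a graph whose vertices are the hubs charged by \(C\). Its edges are the straight blocks and, if it belongs to \(C\), the closing link. This graph has at least one vertex and, by the count above, at least as many edges as vertices. It is a subgraph of a cycle of length \(n+1\), so it is the whole cycle. Every block is straight, and \eqref{eq:balance} gives the required signs.
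\end{proof}

\begin{proof}[Proof of part~\ref{it:forall}]
\emph{Membership.} If \(|\supp\nu|<k\), maximality means that \(\nu=\mu\). Otherwise, a garbling from at most \(k\) messages is strict exactly when some message feeds two labels. So \(\nu\) is not maximal if and only if there are an assignment \((\theta_j)_{j=1}^k\) and a row-stochastic \(T\) with
\[z_im_i=\sum_jT_{ji}\bar\theta_j\ \text{ for all }i,\qquad\sum_j\sum_{i\neq i'}\theta_j(\Delta)T_{ji}T_{ji'}>0.\]
This is a polynomial system of polynomial size.

\emph{Hardness.} \citet[Theorem~2]{shitov} proves that it is \(\exists\R\)-complete to decide, given a nonnegative rational matrix \(M\) and an integer \(r\), whether \(M\) is a sum of at most \(r\) nonnegative real matrices of rank one. We may assume that \(M\) has no zero row and has \(m>r\geq0\) columns.

I first build a set system. Let \(s\coloneqq m+2\) and \(B\coloneqq2s^3\), and choose a prime \(q\) between \(3B\) and \(6B\). Take the standard Sidon set
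\[D\coloneqq\{j+2sj^2\colon0\leq j<s\}\subset[0,B).\]
A sum of two of its elements, modulo \(q\), determines \(j+j'\) and \(j^2+j'^2\), and hence the two elements. Distinct translates of \(D\) in \(\Z_q\) therefore share at most one point. The \emph{edges} are any \(q-m+r\) of these translates, together with the \(m\) disjoint \emph{pairs} \(e_j\coloneqq\{j,j+2B\}\), for \(j=1,\ldots,m\). There are \(k\coloneqq q+r\) edges. No translate contains a pair, so any two edges share at most one point. Every point of \(\Z_q\) lies in at least \(s-m=2\) edges. Moreover,
\begin{equation}\label{eq:expand}
\text{if a nonempty family }C\text{ of edges covers at most }|C|\text{ points, it covers }\Z_q.
\end{equation}
Indeed, a family consisting only of pairs covers \(2|C|\) points. If \(C\) contains \(a\geq1\) translates, then \(|C|\leq a+m\). The Cauchy--Davenport theorem \citep{davenport} states that \(|X+Y|\geq\min\{q,|X|+|Y|-1\}\) for nonempty \(X,Y\subseteq\Z_q\). So \(C\) covers at least \(\min\{q,a+m+1\}\) points, which proves \eqref{eq:expand}.

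Let \(\Theta\) be the disjoint union of \(\Z_q\) and the set of rows of \(M\), and identify states with vertices of \(\Delta\). Give each edge a bin with weight one on each of its points. Add to the bin of \(e_j\) the \(j\)th column of \(M\), as weights on the rows. After a common normalization, the bins sum to a source \(\mu\) that reveals the state, and they are the only implementation of their summary \(\nu\). Claim~\ref{clm:supports} applies with \(a_i(p)\coloneqq p(S_i)\), so \(\nu\) is locally maximal in \(\Sum_k(\mu)\).

Suppose \(M=\sum_{j=1}^{r'}f_jg_j^{\top}\) with \(r'\leq r\) and nonzero nonnegative vectors, scaled so that each \(g_j\) sums to one. Use one message for each state in \(\Z_q\) and one for each \(f_j\). This summary has at most \(q+r=k\) messages and garbles to \(\nu\). Each state in \(\Z_q\) feeds at least two labels, so \(\nu\) is not maximal.

Conversely, suppose \(\nu\) is not maximal. By Theorem~\ref{thm:main}, it admits a rotation of some family \(C\). Each piece lies in the supports of two bins. It is therefore either a point mass in \(\Z_q\) or, if both bins belong to pairs, a measure on the rows of \(M\). Every point of \(\Z_q\) that \(C\) covers needs a piece of the first kind, so \(C\) covers \(\Z_q\) by \eqref{eq:expand}. This leaves at most \(|C|-q\) pieces of the second kind. Every column of \(M\) whose pair is in \(C\) is a nonnegative combination of them, and at most \(k-|C|\) other columns remain. Hence \(M\) is a sum of at most \((|C|-q)+(k-|C|)=r\) nonnegative matrices of rank one.
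\end{proof}

\end{document}
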